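# Exact gauges for Hausdorff measure distortion under Orlicz–Sobolev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a continuous Sobolev map on an open subset of $\mathbb R^n$ with $|Df|^n\log^\lambda(e+|Df|)$ locally integrable, and let $\dim_{\mathcal H}E<n$. We prove that $f(E)$ is null for the gauge $t^n\log^{\lambda}(1/t)$ if $\lambda>n-1$, and for the gauge $t^n\log^{\lambda+1}(1/t)$ if $f$ is monotone and $\lambda>-1$. The best previously known exponents were $\lambda-n+1$ and, for $\lambda>0$, $\lambda$. Our two gauges are optimal among all gauges. We also find the exact gauges for general Young functions. As a by-product, we close a gap left by Koskela, Malý and Zürcher concerning Lusin's condition (N).

## 1. Introduction

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is open, and $f\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^m)$ is continuous. Suppose that
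$$|Df|^n\log^\lambda(e+|Df|)\in L^1_{\rm loc}(\Omega).\tag{1}$$
We ask for which gauges $h$ one has
$$\dim_{\mathcal H}E<n\ \Longrightarrow\ \mathcal H^h(f(E))=0 .\tag{2}$$
Write $h_\gamma(t)=t^n\log^\gamma(1/t)$ for small $t$.

### Previous results

Rajala, Zapadinskaya and Zürcher [RZZ, Theorem 1] extended the planar results of [KZZ, R]. For $m=n$ they proved (2) with $h=h_\gamma$ in three cases:

1. $\lambda>n-1$ and $\gamma<\lambda-n+1$;
2. $f$ is monotone, $\lambda>0$ and $\gamma\le\lambda$;
3. $f$ is a homeomorphism, $f^{-1}\in W^{1,p}_{\rm loc}$ for some $p>n-1$, $\lambda>-1$ and $\gamma\le\lambda+1$.

They noted that an example of Herron and Koskela [HK] makes the third exponent sharp, and they left the sharpness of the first two open.

Cianchi, Korobkov and Kristensen [CKK] later developed a theory for general Young functions and gauges. In the first case it gives the endpoint $\gamma=\lambda-n+1$. For monotone maps, Koskela and Zapadinskaya [KZ] obtained essentially sharp estimates when $E$ is porous. To my knowledge these are the best earlier results.

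### Conventions

A *gauge* is an increasing homeomorphism $h$ of $[0,\infty)$ such that $h(t)/t^n$ is nonincreasing. This is the usual normalization, see [CKK, Section 2.1]. Only the behaviour near $0$ matters. We have $h(Ct)\le C^nh(t)$ for $C\ge1$, and $\mathcal H^h$ has the same null sets as the content $\mathcal H^h_\infty$.

A map is *monotone* if each component attains its maximum and minimum over every closed ball on the boundary of that ball. Following [MM], it is *pseudomonotone* if there is $K$ such that $\operatorname{diam}f(B)\le K\operatorname{diam}f(\partial B)$ for all closed balls $B\subset\Omega$. Homeomorphisms between open subsets of $\mathbb R^n$ are monotone, and monotone maps are pseudomonotone.

### New results

**Theorem 1.** *Let $f$ satisfy (1).*

*(a) If $\lambda>n-1$, then (2) holds with $h=h_\lambda$.*

*(b) If $f$ is pseudomonotone and $\lambda>-1$, then (2) holds with $h=h_{\lambda+1}$. If $f$ is pseudomonotone and $\lambda=-1$, it holds with $h(t)=t^n\log\log(1/t)$.*

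*(c) Let $h_*$ be the gauge in (a) or (b), and let $h$ be any gauge with $\limsup_{t\to0}h(t)/h_*(t)=\infty$. Then there are a continuous Sobolev map $f:\mathbb R^n\to\mathbb R^n$ satisfying (1) and a compact set $E$ with $\dim_{\mathcal H}E=0$ and $\mathcal H^h(f(E))>0$. In case (b), $f$ can be taken to be a homeomorphism.*

Thus (a) gains $n-1$ powers of the logarithm over [CKK]. Part (b) gains one power in the second case of [RZZ] and extends its range. It also removes both injectivity and the hypothesis on the inverse from the third case. The ranges of $\lambda$ are maximal (Remark 7).

Theorem 1 comes from a general result. A *Young function* is a convex function $A:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. We put
$$a(t)=A(t)/t^n .$$
We write $f\in W^{1,A}_{\rm loc}$ if for every $U\Subset\Omega$ there is $c>0$ with $\int_UA(c|Df|)<\infty$.

Given a gauge $\varphi$ and a continuous nondecreasing function $\Theta:(0,\infty)\to(0,\infty)$, define $J$ and $\psi$ by
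$$J(r)^n\,\Theta\big(J(r)/r\big)=\varphi(r),\qquad \psi(J(r))=\varphi(r).\tag{3}$$

**Theorem 2.** *Let $A$ be a Young function and $\varphi$ a gauge. Consider one of the following settings.*

*(a) All continuous maps in $W^{1,A}_{\rm loc}$. Here we assume Calderón's condition $\int_1^\infty a(t)^{-1/(n-1)}\frac{dt}t<\infty$, and that $\varphi(r)/r^\varepsilon$ is nondecreasing for some $\varepsilon>0$. We put*
$$\Theta(t)=\inf_{\tau\ge t}a(\tau).$$

*(b) All continuous pseudomonotone maps in $W^{1,A}_{\rm loc}$. Here we assume that $\int_1^\infty a(t)\frac{dt}t=\infty$, and that $A(t)/t^q$ is nondecreasing for large $t$, for some $q>n-1$. We put*
$$\Theta(t)=1+\int_1^{\max(1,t)}a(\tau)\frac{d\tau}\tau .$$

*Define $\psi$ by (3), and let $h$ be a gauge. The implication*
$$\mathcal H^\varphi(E)=0\ \Longrightarrow\ \mathcal H^h(f(E))=0$$
*holds for all maps in the class if and only if $h(t)=O(\psi(t))$ as $t\to0$. In (b), this condition is necessary even for homeomorphisms of $\mathbb R^n$.*

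Formula (3) has the same form as the one in [CKK], but with a different function $\Theta$. For $A(t)=t^n\log^\lambda t$, theirs is comparable to $\log^{\lambda-n+1}t$. Note that [CKK] also treats source gauges such as $\log^{-\nu}(1/r)$, which Theorem 2(a) does not cover.

For $0\le\lambda<n-1$, Koskela, Malý and Zürcher [KMZ] considered maps satisfying (1) and
$$|f(x)-f(x')|\le C\exp\Big(-c\log^\alpha\frac1{|x-x'|}\Big),\qquad 0<|x-x'|<1 .\tag{4}$$
They proved Lusin's condition (N) for $\alpha=\frac{n-1-\lambda}{n-1}$ and gave counterexamples for every $0<\alpha<\frac{n-1-\lambda}{n}$. They left the gap open. Our method closes it.

**Theorem 3.** *Let $0\le\lambda<n-1$ and $\alpha=\frac{n-1-\lambda}n$. If $f$ satisfies (1) and (4) for some $C,c>0$, then $|E|=0$ implies $\mathcal H^n(f(E))=0$.*

For $\lambda=0$ and $E$ the boundary of a ball, compare [KK].

### Methods

Section 3 builds on the median estimates, growth dichotomy and covering argument in the target used in [MM, KMZ]. Section 4 starts from the maximal function estimate of [KZZ, RZZ] and uses weighted covers (compare [KZ]). The gain there comes from averaging over stopping levels. The examples are variants of Ponomarev's construction [P].

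We use without proof the Sobolev inequalities on balls and spheres, the weak-type maximal inequality, the $5r$-covering lemma, Frostman's lemma and invariance of domain.

## 2. Preliminaries

Put $T(r)=J(r)/r$. Equation (3) reads $T^n\Theta(T)=\varphi(r)/r^n$. Hence $T$ is well defined, continuous and nonincreasing.

Since $J^n=\varphi/\Theta(T)$, the function $J$ is an increasing homeomorphism of $(0,\infty)$. If $\varphi(r)/r^\varepsilon$ is nondecreasing, then so is $J(r)/r^{\varepsilon/n}$.

The function $\psi(s)/s^n=\Theta(T(J^{-1}(s)))$ is nonincreasing, so $\psi$ is a gauge. Since $\psi(s)=s^n\Theta(s/J^{-1}(s))$, we also have
$$s\ge J(r)\ \Longrightarrow\ \psi(s)\le s^n\Theta(s/r).\tag{5}$$

For $t\in[2^{i-1},2^i]$ we have $2^{-n}a(2^{i-1})\le a(t)\le2^na(2^i)$. Calderón's condition therefore gives
$$\sum_{i\ge1}b_i<\infty,\qquad b_i:=a(2^i)^{-1/(n-1)},\tag{6}$$
and $a(t)\to\infty$. So in setting (a) the infimum defining $\Theta$ is attained, and $\Theta$ is positive and continuous.

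Fix $\kappa=2^{-n-1}$. Given $E\subset\Omega$, let $Z$ be the set of $x\in E$ such that
$$\big|\{z\in B(x,r):|f(z)-f(x)|>J(r)\}\big|\ge\kappa|B(x,r)|\tag{7}$$
for arbitrarily small dyadic radii $r=2^{-k}$.

**Lemma 4.** *Suppose $\mathcal H^\varphi(E)=0$.*

*(i) We have $\mathcal H^\psi(f(E\setminus Z))=0$.*

*(ii) Let $U$ be open with $E\subset U\subset\Omega$, let $0\le\varrho\in L^1(U)$, and let $X\subset\mathbb R^m$. Suppose that for every open $V$ with $E\subset V\subset U$ and every $y\in X$ there is $s>0$ with*
$$\psi(s)\le\int_{V\cap f^{-1}(B(y,s))}\varrho .$$
*Then $\mathcal H^\psi(X)=0$.*

*Proof.* (i) Let $E_k$ be the set of $x\in E$ for which $B(x,2^{-k})\subset\Omega$ and (7) fails for all dyadic $r\le2^{-k}$. These sets cover $E\setminus Z$.

Take $x,x'\in E_k$ with $0<|x-x'|\le2^{-k}$, and choose a dyadic $r$ with $|x-x'|\le r<2|x-x'|$. The set $B(x,r)\cap B(x',r)$ contains a ball of radius $r/2$, whose measure is $2\kappa|B(x,r)|$. So it contains a point $z$ with $f(z)$ within $J(r)$ of both $f(x)$ and $f(x')$. Thus
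$$|f(x)-f(x')|\le2J(r)\le4J(|x-x'|).$$
It follows that $\mathcal H^\psi(f(E_k))\le4^n\mathcal H^\varphi(E_k)=0$.

(ii) The radii $s$ are bounded, and disjoint balls have disjoint preimages. The $5r$-covering lemma gives $\mathcal H^\psi_\infty(X)\le10^n\int_V\varrho$. Since $\varphi(r)\ge\varphi(1)r^n$ for $r\le 1$, we have $|E|=0$. So the last integral can be made arbitrarily small. ∎

## 3. Continuous maps

### 3.1. A dichotomy

The next lemma says that a function vanishing at a point either drops substantially at a single scale or decays slowly. In the second case, each halving of its value is paid for by its own range of gradient sizes.

**Lemma 5.** *Let $N\ge1$ be an integer and $\eta=1/(N+7)$. There is $L=L(n,N)$ with the following property. Let $B=B(x,r)$ have dyadic radius, and let $u\in W^{1,1}(B)$ be continuous and nonnegative. Assume that $u(x)=0$ and $|\{u>\sigma\}|\ge\kappa|B|$ for some $\sigma>0$. Put $g=L|\nabla u|$. Then at least one of the following holds.*

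*(I) There are $\rho\in(0,r]$, $s\ge\sigma(\rho/r)^\eta$ and a measurable set $G\subset\{u<s,\ g>s/\rho\}$ such that*
$$s^n\le(s/\rho)^{n-1}\int_Gg .$$

*(II) There are integers $\ell_j$, defined for all large $j$, with*
$$\ell_{j+1}\ge\ell_j+N+5,\qquad \sup_{B(x,2^{-\ell_j-j})}u>2^{-j-1}.\tag{8}$$
*Moreover, with $I_j=\{\ell_j-5,\dots,\ell_{j+1}-1\}$, there are pairwise disjoint measurable sets $G_{i,j}\subset\{u<2^{-j},\ g>2^i\}$, $i\in I_j$, such that*
$$2^{-j}\le\sum_{i\in I_j}\Big(2^{i(n-1)}\int_{G_{i,j}}g\Big)^{1/n}.\tag{9}$$

By (8), every integer lies in at most two of the sets $I_j$, and $\min I_j\ge Nj$ for large $j$.

*Proof.* Write $r=2^{-k_*}$ and $\omega_n=|B(0,1)|$. For $k\ge k_*$ put
$$v_k=(1-\kappa/2)\,\omega_n2^{-kn},\qquad s_k=\min\{s\ge0:|\{u\le s\}|\ge v_k\}.$$
Then $|\{u<s_k\}|\le v_k\le|\{u\le s_k\}|$ and $s_{k_*}>\sigma$. Also $s_k\le\sup_{B(x,2^{-k})}u$, so $s_k$ decreases to $0$.

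Let $\Delta_k=s_k-s_{k+1}$ and $F_k=\{s_{k+1}<u<s_k\}$. The sets $F_k$ are disjoint, and $|F_k|\le\omega_n2^{-kn}$.

The function $u_k=\min\{(s_k-u)_+,\Delta_k\}$ vanishes on a set of measure at least $\kappa|B|/2$. Hence the Sobolev–Poincaré inequality gives $\|u_k\|_{n/(n-1)}\le C(n)\|\nabla u_k\|_1$. Since $u_k=\Delta_k$ on a set of measure at least $v_{k+1}$, we get
$$\Delta_k2^{-k(n-1)}\le C_1\int_{F_k}|\nabla u|,\qquad C_1=C_1(n).$$
Set
$$\Lambda=\max\{16^n,(1-2^{-\eta})^{-1}\},\qquad L=(1+\omega_n)\Lambda C_1,\qquad G_k=F_k\cap\{g>\Lambda2^k\Delta_k\}.$$
The integral of $g$ over $F_k\setminus G_k$ is at most $\omega_n\Lambda\Delta_k2^{-k(n-1)}$. Therefore
$$\int_{G_k}g\ge\Lambda\Delta_k2^{-k(n-1)}.\tag{10}$$

*Case 1: $s_{k+1}\le2^{-\eta}s_k$ for some $k$.* Take the first such $k$. Then $s_k\ge2^{-\eta(k-k_*)}\sigma$ and $\Lambda\Delta_k\ge s_k$. By (10), alternative (I) holds with $\rho=2^{-k}$, $s=s_k$ and $G=G_k$.

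*Case 2: $s_{k+1}>2^{-\eta}s_k$ for all $k$.* For $j$ with $2^{-j}<\sigma$, let $k_j$ be the first $k$ with $s_k\le2^{-j}$. Put $\ell_j=k_j-j$. Then $s_{k_j}>2^{-j-\eta}$, and
$$2^{-j-1}\ge s_{k_{j+1}}>2^{-j-\eta(k_{j+1}-k_j+1)}.$$
Thus $k_{j+1}-k_j>N+6$, and (8) follows.

Now consider the indices $k$ with $k_j\le k<k_{j+1}$. Since $\eta\le1/8$,
$$\sum_k\Delta_k=s_{k_j}-s_{k_{j+1}}>(2^{-1/8}-2^{-1})2^{-j}>\tfrac5{16}2^{-j}.$$
Each of these indices satisfies $2^k\Delta_k<2^{k_{j+1}-1-j}=2^{\ell_{j+1}}$. Those with $2^k\Delta_k<2^{\ell_j-5}$ contribute at most $2^{\ell_j-5}2^{1-k_j}=2^{-j}/16$ to the sum. The others contribute at least $2^{-j}/4$, and they fall into the classes
$$\{k:2^i\le2^k\Delta_k<2^{i+1}\},\qquad i\in I_j .$$

If class $i$ is empty, put $G_{i,j}=\emptyset$. Otherwise let $k$ be its least element and put $G_{i,j}=G_k$. The class contributes at most $4\cdot2^{i-k}$ to the sum, while (10) gives
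$$\Big(2^{i(n-1)}\int_{G_k}g\Big)^{1/n}\ge16\cdot2^{i-k}.$$
Summing over $i$ proves (9). ∎

### 3.2. Sufficiency in Theorem 2(a)

It is enough to treat $h=\psi$. Put $\delta=\varepsilon/n$, so that $J(r)/r^\delta$ is nondecreasing. Fix an integer $N\ge1/\delta$, take $L$ from Lemma 5, and put $c_0=(4N)^{1-n}$.

**Claim.** *If $u$ satisfies the hypotheses of Lemma 5 with $\sigma=J(r)$, then there is $s>0$ with*
$$\int_{\{u<s\}}A(g)\ge c_0\psi(s).$$

Since $A(t)/t$ is nondecreasing,
$$t^{n-1}\int_Gg\le\frac1{a(t)}\int_GA(g)\qquad\text{whenever }g>t\text{ on }G.\tag{11}$$

Suppose (I) holds. Since $\eta\le\delta$, we have $s\ge J(r)(\rho/r)^\eta\ge J(\rho)$. Then (11), the inequality $a\ge\Theta$ and (5) give
$$\int_GA(g)\ge s^na(s/\rho)\ge\psi(s).$$

Suppose now that (II) holds and the claim fails. By (9), (11) and Hölder's inequality,
$$2^{-jn}\le\Big(\sum_{i\in I_j}b_i\Big)^{n-1}\int_{\{u<2^{-j}\}}A(g)\le c_0\,\psi(2^{-j})\Big(\sum_{i\in I_j}b_i\Big)^{n-1}.$$
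For large $j$ we have $J(2^{-(N+1)j})\le J(1)2^{-(N+1)\delta j}\le2^{-j}$. Hence (5) gives
$$\psi(2^{-j})\le2^{-jn}\Theta(2^{Nj})\le2^{-jn}b_k^{1-n}\qquad\text{for every }k\ge Nj.$$
Combining the last two displays, we get
$$b_k\le\frac1{4N}\sum_{i\in I_j}b_i\qquad(k\ge Nj).$$
Sum this over $Nj\le k<N(j+1)$, and then over $j\ge j_0$ with $j_0$ large. The sets $I_j$, $j\geq j_0$, lie in $[Nj_0,\infty)$ and overlap at most twice. So
$$\sum_{k\ge Nj_0}b_k\le\frac12\sum_{i\ge Nj_0}b_i .$$
This is impossible, because the sum is positive and, by (6), finite. The claim is proved.

Now let $\mathcal H^\varphi(E)=0$. We may assume that $E\subset U\Subset\Omega$ with $U$ open. Dilations preserve $\mathcal H^\psi$-null sets, so after multiplying $f$ by a constant we may assume that $\varrho=c_0^{-1}A(L|Df|)\in L^1(U)$.

Let $V$ be open with $E\subset V\subset U$, and let $x\in Z$. Choose a ball $B(x,r)\Subset V$ of dyadic radius satisfying (7). Apply the claim to $u=|f-f(x)|$, for which $|\nabla u|\le|Df|$. This verifies the hypothesis of Lemma 4(ii) for $X=f(Z)$. Together with Lemma 4(i), it gives $\mathcal H^\psi(f(E))=0$. ∎

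### 3.3. Proof of Theorem 3

We use Lemma 4 with $\Theta\equiv1$, $\varphi(t)=\psi(t)=t^n$ and $J(r)=r$, and Lemma 5 with $N=1$. We may assume $E\subset U\Subset\Omega$ with $U$ open.

For $i\ge1$, define a measure on $\mathbb R^m$ and its maximal density by
$$\nu_i(X)=2^{i(n-1)}\int_{U\cap f^{-1}(X)\cap\{L|Df|>2^i\}}L|Df|,\qquad \nu_i^*(y)=\sup_{s>0}\frac{\nu_i(B(y,s))}{s^n}.$$
By (1) and summation of a geometric series, the total masses satisfy $\sum_ii^\lambda\|\nu_i\|<\infty$. The functions $\nu_i^*$ are lower semicontinuous, so
$$Y=\Big\{y:\ \liminf_{k\to\infty}k^{-\alpha}\sum_{i=1}^k\nu_i^*(y)^{1/n}>0\Big\}$$
is a Borel set.

We first show that $\mathcal H^n(Y)=0$. Otherwise Frostman's lemma gives a probability measure $\mu$ on $Y$ with $\mu(B(y,s))\le Cs^n$ for all balls. The $5r$-covering lemma yields $\mu\{\nu_i^*>t\}\le C\|\nu_i\|/t$. Hence
$$\int(\nu_i^*)^{1/n}d\mu\le\int_0^\infty\min\{1,C\|\nu_i\|t^{-n}\}\,dt\le C\|\nu_i\|^{1/n}.$$
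By Hölder's inequality, for every $i_0$,
$$\sum_{i=i_0}^k\|\nu_i\|^{1/n}\le\Big(\sum_{i\ge i_0}i^\lambda\|\nu_i\|\Big)^{1/n}\Big(\sum_{i=1}^ki^{-\frac\lambda{n-1}}\Big)^{\frac{n-1}n}.$$
The last factor is at most $Ck^\alpha$, and the first tends to $0$ as $i_0\to\infty$. Thus
$$k^{-\alpha}\int\sum_{i\le k}(\nu_i^*)^{1/n}d\mu\to0.$$
By Fatou's lemma, this contradicts $\mu(Y)=1$.

Now take $x\in Z$ with $y=f(x)\notin Y$, and an open set $V$ with $E\subset V\subset U$. Apply Lemma 5, with $\sigma=r$, to $u=|f-y|$ on a ball $B(x,r)\Subset V$ of dyadic radius satisfying (7).

Suppose (II) holds. Then (9) gives $\sum_{i\in I_j}\nu_i^*(y)^{1/n}\ge1$ for large $j$. Also (8) and (4) give $\ell_j\le Cj^{1/\alpha}$. So for large $k$, the set $\{1,\dots,k\}$ contains at least $c'k^\alpha$ of the sets $I_j$, where $c'>0$. These sets overlap at most twice, so $y\in Y$, a contradiction.

Hence (I) holds, and
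$$s^n\le\int_Gg^n\le L^n\int_{V\cap f^{-1}(B(y,s))}|Df|^n.$$
Lemma 4 shows that $f(Z)\setminus Y$ and $f(E\setminus Z)$ are $\mathcal H^n$-null. Since $Y$ is null too, so is $f(E)$. ∎

## 4. Pseudomonotone maps: sufficiency in Theorem 2(b)

Let $\mathcal H^\varphi(E)=0$. We may assume that $E$ lies in a half-open dyadic cube $Q_0$ whose open $3\operatorname{diam}Q_0$-neighbourhood $U$ satisfies $U\Subset\Omega$. All cubes in this section are half-open dyadic subcubes of $Q_0$. Put
$$r_Q=\operatorname{diam}Q,\qquad s_Q=\operatorname{diam}f(Q).$$
For $t>0$, let $\mathcal S_t$ be the family of maximal cubes with $s_Q>t\,r_Q$, and let $U_t$ be their union.

**Step 1: the size of the stopping cubes.** Fix $p\in(n-1,\min\{q,n\})$. Then $f\in W^{1,p}_{\rm loc}$. For $z\in Q$ and almost every $\rho\in(r_Q,2r_Q)$, pseudomonotonicity and the Sobolev inequality on spheres give
$$s_Q^p\le K^p\big(\operatorname{diam}f(\partial B(z,\rho))\big)^p\le C\rho^{p-n+1}\int_{\partial B(z,\rho)}|Df|^p .$$
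Integrating in $\rho$ gives $(s_Q/r_Q)^p\le C\,\mathcal M(\mathbf 1_U|Df|^p)(z)$ for every $z\in Q$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. The weak-type inequality, applied after the usual truncation, yields
$$|U_t|\le Ct^{-p}\int_{U\cap\{C_2|Df|>t\}}|Df|^p,\qquad C_2=C_2(n,m,p,K).$$

Multiplying $f$ by a constant does not change $K$, so we may assume $\int_UA(C_2|Df|)<\infty$. Choose $t_0\ge\max\{1,s_{Q_0}/r_{Q_0}\}$ so that $A(t)/t^q$ is nondecreasing on $[t_0,\infty)$. For $v\ge t_0$ we then have
$$\int_{t_0}^vA(t)t^{-p-1}dt\le \frac{A(v)v^{-p}}{q-p}.$$
By Tonelli's theorem,
$$\int_{t_0}^\infty A(t)|U_t|\frac{dt}t\le C\int_UA(C_2|Df|)<\infty.\tag{12}$$

If $t\ge t_0$ and $Q\in\mathcal S_t$, then $Q\ne Q_0$. By maximality, its parent $\hat Q$ satisfies $s_Q\le s_{\hat Q}\le2t\,r_Q$. Therefore
$$\sum_{Q\in\mathcal S_t}s_Q^n\le Ct^n|U_t|.\tag{13}$$

**Step 2: a weighted cover.** Let
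$$W=\Big\{x\in Q_0:\ \sup_{Q\ni x}s_Q/J(r_Q)=\infty\Big\}.$$
Put $w(s)=\psi(s)/s^n$, which is nonincreasing. Fix $\tau\ge t_0$ and define
$$c_Q=\frac1{w(s_Q)}\int_{\{t>\tau:\ Q\in\mathcal S_t\}}a(t)\frac{dt}t ,$$
with $c_Q=0$ if $s_Q=0$. The domain of integration is a bounded interval, possibly empty. By (13),
$$\sum_Qc_Q\,\psi(s_Q)\le C\int_\tau^\infty A(t)|U_t|\frac{dt}t.\tag{14}$$

Let $x\in W$. Since $J(r_Q)\ge T(r_{Q_0})\,r_Q$, there are cubes $P\ni x$ with $s_P\ge J(r_P)$ and with $t_P=s_P/r_P$ arbitrarily large. For each $t\in(\tau,t_P)$, such a cube $P$ lies in some $Q\in\mathcal S_t$. By (5),
$$w(s_Q)\le w(s_P)\le\Theta(t_P).$$
Consequently
$$\sum_{Q\ni x}c_Q\ge\frac1{\Theta(t_P)}\int_\tau^{t_P}a(t)\frac{dt}t=1-\frac{\Theta(\tau)}{\Theta(t_P)} .$$
Since $\Theta$ is unbounded, $\sum_{Q\ni x}c_Q\ge1$ for every $x\in W$.

**Step 3: removing the weights.** Let $\Sigma_Q=\sum_{R\supsetneq Q}c_R$. For $\theta\in(0,1)$, the family
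$$\mathcal F_\theta=\{Q:\ \Sigma_Q\le\theta<\Sigma_Q+c_Q\}$$
covers $W$, by Step 2. Hence
$$\mathcal H^\psi_\infty(f(W))\le\int_0^1\sum_{Q\in\mathcal F_\theta}\psi(s_Q)\,d\theta\le\sum_Qc_Q\,\psi(s_Q).$$
Letting $\tau\to\infty$ and using (12) and (14), we obtain $\mathcal H^\psi(f(W))=0$.

**Step 4: the remaining points.** The set $E\setminus W$ is the union of the sets
$$E_k=\{x\in E:\ s_Q\le kJ(r_Q)\text{ for all }Q\ni x\},\qquad k\ge1.$$
Since $\varphi$ is doubling, $E_k$ can be covered by dyadic cubes that meet it, with $\sum\varphi(r_Q)$ arbitrarily small. For these cubes $\psi(s_Q)\le k^n\varphi(r_Q)$. Thus $\mathcal H^\psi(f(E_k))=0$ for every $k$, and so $\mathcal H^\psi(f(E))=0$. ∎

## 5. Optimality

**Proposition 6.** *Let $A$ and $\Theta$ be as in Theorem 2(a) or 2(b), and let $h$ be a gauge. Suppose that $s_j\downarrow0$, that $(t_j)$ is positive and nondecreasing, and that*
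$$s_j^n\,\Theta(t_j)/h(s_j)\to0 .$$
*Then there are a continuous map $f\in W^{1,A}_{\rm loc}(\mathbb R^n,\mathbb R^n)$, a compact set $E$ and a constant $C$ with the following properties.*

- *$\mathcal H^h(f(E))>0$.*
- *For infinitely many $j$, the set $E$ is covered by at most $C/h(s_j)$ cubes of side $2s_j/t_j$.*
- *In case (b), $f$ is a homeomorphism.*

*Proof.* In case (a), replace $t_j$ by the least $\tau\ge t_j$ with $a(\tau)=\Theta(t_j)$. This preserves $\Theta(t_j)$ and the monotonicity of the sequence, and it only strengthens the conclusion. So in case (a) we may assume $a(t_j)=\Theta(t_j)$.

Normalize $h(1)=1$, and put $s_0=1$ and $t_0=t_1$. Since $\Theta(t_j)\ge\Theta(t_0)>0$, we have $s_j^n/h(s_j)\to0$. After passing to a subsequence, we may assume that for $j\ge1$,
$$s_j<s_{j-1},\qquad s_j^n\Theta(t_j)\le2^{-j}h(s_j),\qquad 4^ns_j^n/h(s_j)<s_{j-1}^n.\tag{15}$$
Let $\|\cdot\|$ be the maximum norm, and write $Q(y,s)=\{x:\|x-y\|\le s\}$.

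**The target set.** Put $M_0=1$. Let $q_j$ be the least positive integer with $M_j:=q_j^nM_{j-1}\ge1/h(s_j)$. By induction,
$$1\le M_jh(s_j)\le2^n .$$
Since $q_j^n\le M_j$, (15) gives $2q_js_j<s_{j-1}$.

Start with $Y_0=\{0\}$. Divide each cube $Q(y',s_{j-1})$, $y'\in Y_{j-1}$, into $q_j^n$ congruent cubical cells, and let $Y_j$ be the set of their centres. The $M_j$ cubes $Q(y,2s_j)$, $y\in Y_j$, are disjoint, and each lies inside its cell. Let
$$F=\bigcap_j\bigcup_{y\in Y_j}Q(y,s_j),$$
and let $\mu$ be the probability measure on $F$ that gives mass $1/M_j$ to each $Q(y,s_j)$.

A Borel set $X$ of diameter $t\in[s_j,s_{j-1})$ meets at most $C(1+(tq_j/s_{j-1})^n)$ cells of generation $j$. Hence
$$\mu(X)\le C\Big(\frac1{M_j}+\frac{t^n}{s_{j-1}^nM_{j-1}}\Big)\le C\Big(h(s_j)+t^n\frac{h(s_{j-1})}{s_{j-1}^n}\Big)\le2Ch(t).$$
Therefore $\mathcal H^h(F)>0$.

**The maps.** Put $r_j=s_j/t_j$ and $f_0(x)=t_0x$. We construct Lipschitz maps $f_j$ and disjoint source cubes $Q(z,r_j)$, one for each $y\in Y_j$, such that
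$$f_j(x)=y+t_j(x-z)\quad\text{on }Q(z,r_j).$$

Suppose $f_{j-1}$ is given. Each $y\in Y_j$ lies in a target cube of generation $j-1$. Let $z$ be its $f_{j-1}$-preimage in the corresponding source cube. The cubes $Q(z,2s_j/t_{j-1})$ are disjoint and lie in the source cubes of generation $j-1$. On them, $f_{j-1}(x)=y+t_{j-1}(x-z)$. Set
$$R_j=2r_j\ \text{ in case (a)},\qquad R_j=2s_j/t_{j-1}\ \text{ in case (b)}.$$
In both cases $2r_j\le R_j\le2s_j/t_{j-1}$.

Let $\rho_j$ be the continuous function on $[0,R_j]$ with $\rho_j(\tau)=t_j\tau$ on $[0,r_j]$, affine on $[r_j,R_j]$, and with $\rho_j(R_j)=t_{j-1}R_j$. Define
$$f_j(x)=y+\rho_j(\|x-z\|)\frac{x-z}{\|x-z\|}\quad\text{on each }Q(z,R_j),$$
and $f_j=f_{j-1}$ elsewhere. The two definitions agree on the boundaries of these cubes.

**The energy.** We have $0\le\rho_j\le2s_j$, and both $\rho_j(\tau)/\tau$ and $|\rho_j'(\tau)|$ are at most $4s_j/(r_j+\tau)$. So, for some $c=c(n)>0$,
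$$c|Df_j(x)|\le\frac{s_j}{r_j+\|x-z\|}\quad\text{a.e. on }Q(z,R_j).$$
In case (a) this gives
$$\int_{Q(z,R_j)}A(c|Df_j|)\le(4r_j)^nA(t_j)=4^ns_j^n\Theta(t_j).$$
In case (b), the substitution $t=s_j/(r_j+\|x-z\|)$ gives
$$\int_{Q(z,R_j)}A(c|Df_j|)\le Cs_j^n\int_{t_{j-1}/3}^{t_j}a(t)\frac{dt}t .\tag{16}$$
Since $t_{j-1}\ge t_0$ and $\Theta\ge1$, the right side is at most $C's_j^n\Theta(t_j)$, with $C'$ independent of $j$.

There are $M_j\le2^n/h(s_j)$ modified cubes. By (15), stage $j$ therefore adds at most $C2^{-j}$ to the energy. Thus $\sup_j\int_UA(c|Df_j|)<\infty$ for every bounded open set $U$.

**The limit.** Since $\|f_j-f_{j-1}\|\le2s_j$ and $s_j<s_{j-1}/2$, the maps $f_j$ converge uniformly to a continuous map $f$. In both cases $A$ grows at least like $t^p$ for some $p>1$. So $(f_j)$ is bounded in $W^{1,p}_{\rm loc}$, and $f\in W^{1,p}_{\rm loc}$.

Let $E_j$ be the union of the source cubes of generation $j$, and let $E=\bigcap_jE_j$. Then $E$ has the stated covers, and $|E_j|=M_j(2r_j)^n\to0$. Since $f=f_j$ outside $E_j$, the energy bound and monotone convergence give $f\in W^{1,A}_{\rm loc}$.

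All later maps, and hence $f$, send each source cube $Q(z,r_j)$ into its target cube $Q(y,s_j)$. Nested sequences of target cubes correspond to nested sequences of source cubes, so $f(E)=F$.

In case (b), each $\rho_j$ is strictly increasing, so each $f_j$ is a homeomorphism. The map $f$ agrees with $f_j$ outside $E_j$ and sends each cube of $E_j$ into its $f_j$-image. Two distinct points do not lie in a common cube of $E_j$ when $j$ is large, so $f$ is injective. Also $f=f_0$ outside a compact set. By invariance of domain, $f$ is a homeomorphism of $\mathbb R^n$. ∎

**Necessity in Theorem 2.** Suppose $h\ne O(\psi)$. Choose $s_j\downarrow0$ with $\psi(s_j)/h(s_j)\to0$. Put $r_j=J^{-1}(s_j)$ and $t_j=T(r_j)$. Then $(t_j)$ is nondecreasing, and
$$s_j^n\Theta(t_j)=\varphi(r_j)=\psi(s_j).$$
Proposition 6 gives $f$ and $E$ with $\mathcal H^h(f(E))>0$. Its covers give $\mathcal H^\varphi_\infty(E)\le C\varphi(r_j)/h(s_j)$ for infinitely many $j$, so $\mathcal H^\varphi(E)=0$. This completes the proof of Theorem 2. ∎

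## 6. Proof of Theorem 1, and remarks

Let $A$ be a Young function equal to $t^n\log^\lambda t$ for large $t$. Then $f\in W^{1,A}_{\rm loc}$ is equivalent to (1). The hypotheses on $A$ in Theorem 2 hold as follows, with the stated behaviour for large $t$.

- Setting (a) applies for $\lambda>n-1$, with $\Theta(t)=\log^\lambda t$.
- Setting (b) applies for $\lambda>-1$, with $\Theta(t)\asymp\log^{\lambda+1}t$.
- Setting (b) applies for $\lambda=-1$, with $\Theta(t)\asymp\log\log t$.

In each case $h_*(s)\asymp s^n\Theta(1/s)$ near $0$.

Given $E$ with $\dim_{\mathcal H}E<n$, choose $\beta$ with $\dim_{\mathcal H}E<\beta<n$, and put $\varphi(r)=r^\beta$. By (3), as $r\to0$,
$$J(r)=r^{\beta/n+o(1)},\qquad T(r)=r^{-(n-\beta)/n+o(1)}.$$
Hence
$$\psi(s)=s^n\,\Theta\big(s^{-(n-\beta)/\beta+o(1)}\big)\asymp h_*(s).$$
Theorem 2 now gives (a) and (b).

For (c), choose small $s_j\downarrow0$ with $h_*(s_j)\le2^{-j}h(s_j)$, and put $t_j=s_j^{-j}$. In each of the three cases, $\Theta(t_j)\le Cj^{\lambda+2}\Theta(1/s_j)$. So Proposition 6 applies. For infinitely many $j$, the resulting set $E$ is covered by at most $Cs_j^{-n}$ cubes of side $2s_j^{j+1}$. Thus $\dim_{\mathcal H}E=0$. ∎

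**Remark 7 (the ranges of $\lambda$).** Outside the ranges in Theorem 1, a set of dimension zero can be mapped onto a set of positive volume.

For continuous maps with $\lambda\le n-1$, condition (N) can fail by [KKM1, Theorem 5.2]. By [MM, Theorem G], the failure then occurs on a set of dimension zero.

For homeomorphisms with $\lambda<-1$, this is a Ponomarev-type example. In the construction for case (b), take instead
$$q_j=2,\qquad s_j=2^{-j-1}(1+2^{-j}),\qquad t_j=2^{j^2},\qquad R_j=\frac{s_{j-1}}{2t_{j-1}}.$$
The modified cubes have disjoint interiors, $|F|=1$ and $\dim_{\mathcal H}E=0$. Estimate (16) still holds, and it bounds the total added energy by $C\int_{1/3}^\infty a(t)\frac{dt}t<\infty$.

**Remark 8 (finite distortion).** Let $f$ be a mapping of finite distortion on a domain, with distortion $K_f$ satisfying $\exp(\beta K_f)\in L^1_{\rm loc}$ for some $\beta>0$. Then $f$ is constant or open [KKM2], and hence monotone. By [FKZ, Theorem 1.1], it satisfies (1) with $\lambda=c_1\beta-1$, where $c_1=c_1(n)>0$. Theorem 1(b) therefore gives (2) with $h=h_{c_1\beta}$ for every $\beta>0$. Without injectivity, [RZZ, Corollary 2] gave the exponent $c_1\beta-1$, and only for $\beta>1/c_1$.
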